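\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Q}{\mathbb{Q}}

\title{A short proof of the Rota formula\\ for bicomodule configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlier extended Rota's formula for Galois connections to Möbius bicomodule configurations of $\infty$-groupoids. His proof develops a theory of Möbius inversion for comodules. We give a proof that does without this theory. The one inversion identity required is the ordinary identity $\zeta*\mu=\varepsilon$, pulled back along a map supplied by the pointing. The formula then follows by evaluating one sum in two orders. The argument uses six pullback squares from the hypotheses. It needs no Segal condition, and no completeness, finiteness or length assumption on the comodules.
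\end{abstract}

\section{Introduction}

For a Galois connection $F\colon X\rightleftarrows Y\colon G$ between locally finite posets, Rota's formula \cite{Rota} says that
\[
\sum_{x':\,Fx'=y}\mu^X(x,x')=\sum_{y':\,Gy'=x}\mu^Y(y',y).
\]
The main theorem of Carlier's paper \cite[Theorem 4.5.2]{Ca} generalises this to
\begin{equation}\label{rota}
\mu^X\star_l\delta^R=\delta^L\star_r\mu^Y
\end{equation}
for every Möbius bicomodule configuration between decomposition spaces $X$ and $Y$.

\paragraph{Previous proofs.}
For posets there are several proofs, including the bimodule proof of Aguiar and Ferrer Santos \cite{AF}; see also \cite{GM,PS}. To my knowledge, Carlier's is the only proof of \eqref{rota} in general. Later papers \cite{Ca2,Crapo,KM} refer to it for this result.

Following \cite{AF}, Carlier deduces \eqref{rota} from a bimodule law and the inversion identities $\zeta\star_r\mu^Y=\delta^R$ and $\mu^X\star_l\zeta=\delta^L$. To prove these identities he rebuilds, for comodules, the inversion theory of Gálvez-Carrillo, Kock and Tonks \cite{GKT2}. This involves complete comodules, a word calculus for their simplices, new functors $\Phi^R_n$ and $\Phi^L_n$ in every degree, even--odd equivalences, and finiteness and length conditions that allow one to take cardinalities \cite[\S\S4.4--4.5]{Ca}.

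\paragraph{What is new.}
We replace that development by one observation. The pointing assigns to each basis element $b$ of the comodule an edge $rb$ of $Y$, and decomposing $b$ is the same as factorising $rb$. So the identity $\zeta\star_r\mu^Y=\delta^R$ at $b$ is just the identity $\zeta*\mu^Y=\varepsilon$ at $rb$. This gives a shorter proof of \eqref{rota}, under weaker hypotheses. No result of \cite{Ca} is used.

The tools are known. The map $r$ comes from the décalage adjunction. For this, and for the reading of pointings as local initial objects, see \cite{GKT3,GKW,KM}. The use of retracts to obtain low-degree pullback squares is borrowed from Feller, Garner, Kock, Proulx and Weber \cite{FGKPW}. The concluding double sum is the classical one, which the bimodule law expresses, and Carlier writes it out for ordinary categories in his introduction.

Section~\ref{sec:defs} recalls the definitions, and Section~\ref{sec:proof} is the proof.

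\section{Definitions and statement}\label{sec:defs}

\paragraph{Sums over fibres.}
A \emph{space} is an $\infty$-groupoid, and pullbacks and fibres are homotopy pullbacks and fibres. A space is \emph{finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all finite. A connected finite space has cardinality $|K|=\prod_{k\ge1}|\pi_kK|^{(-1)^k}$. A map is \emph{finite} if its fibres are.

A \emph{function on} a space $A$ is a map $\pi_0A\to\Q$. For $p\colon E\to A$ write $p^*g=g\circ p$. If $p$ is finite, define the sum over its fibres by
\[
(p_!f)(a)=\sum_{K\in\pi_0(E_a)}|K|\,f(K).
\]
We use three standard rules (see \cite{HLA}):
\[
p_!(p^*g\cdot f)=g\cdot p_!f,\qquad
h^*p_!=p'_!\,h'^*,\qquad
(qp)_!=q_!\,p_!.
\]
In the second, called \emph{base change}, $p'$ is the pullback of $p$ along $h$, and $h'$ is the other projection. It holds because $p'$ has the same fibres as $p$. In the third, $p$ and $q$ are finite. It holds because, by the long exact homotopy sequence, a fibration with finite fibre and finite connected base has finite total space, whose cardinality is the product of theirs.

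\paragraph{Möbius functions.}
A map in the simplex category $\Delta$ is \emph{active} if it preserves endpoints, and \emph{inert} if it is the inclusion of a subinterval. A \emph{decomposition space} is a simplicial space taking pushouts of active maps along inert maps to pullbacks. A simplicial map is \emph{culf} if its naturality squares at active maps are pullbacks.

Say that a decomposition space $Y$ \emph{has finite sums} if $d_1\colon Y_2\to Y_1$ and $s_0\colon Y_0\to Y_1$ are finite. On $Y_1$ we then have the functions
\[
\alpha*\beta=(d_1)_!(d_2^*\alpha\cdot d_0^*\beta),\qquad \zeta=1,\qquad \varepsilon=(s_0)_!1.
\]
A \emph{Möbius} decomposition space has finite sums, and its Möbius function satisfies
\begin{equation}\label{inv}
\zeta*\mu=\varepsilon=\mu*\zeta
\end{equation}
\cite[Theorem 8.9]{GKT2}. We need nothing else about Möbius decomposition spaces. To keep the paper self-contained, the appendix recalls their definition and the proof of \eqref{inv}.

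\paragraph{Pointings.}
Let $\Delta_\bot$ be the category of the ordered sets $\{-1<0<\dots<n\}$, for $n\ge-1$, and the monotone maps fixing $-1$. Adjoining $-1$ gives a functor $j\colon\Delta\to\Delta_\bot$. A \emph{right pointing} of a simplicial space $C$ is an extension of $C$ along $j$ to a presheaf on $\Delta_\bot$. It provides an augmentation $d_0\colon C_0\to C_{-1}$ and extra degeneracies $s=s_{-1}\colon C_{n-1}\to C_n$, with
\begin{equation}\label{ids}
d_0s=\id,\qquad d_1s=sd_0,\qquad s_0s=ss.
\end{equation}
A \emph{left pointing} is a right pointing of the simplicial space obtained by reversing the order of the vertices.

\paragraph{Configurations.}
Let $B$ be an augmented bisimplicial space, with horizontal faces $d_k\colon B_{m,n}\to B_{m,n-1}$ and vertical faces $e_k\colon B_{m,n}\to B_{m-1,n}$. Put $X=B_{\bullet,-1}$ and $Y=B_{-1,\bullet}$. The augmentations are simplicial maps
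\[
u\colon B_{\bullet,0}\to X,\qquad v\colon B_{0,\bullet}\to Y,
\qquad\text{with } ud_0=ud_1,\quad ve_0=ve_1.
\]
We assume the following.
\begin{itemize}
\item[(a)] $X$ and $Y$ are decomposition spaces with finite sums, and $u$ and $v$ are culf.
\item[(b)] The row $B_{0,\bullet}$ has a right pointing, beginning with $s\colon X_0\to B_{0,0}$. The column $B_{\bullet,0}$ has a left pointing, beginning with $t\colon Y_0\to B_{0,0}$.
\item[(c)] These two squares are pullbacks:
\[
\begin{tikzcd}
B_{1,1}\ar[r,"e_0"]\ar[d,"d_0"'] & B_{0,1}\ar[d,"d_0"]\\
B_{1,0}\ar[r,"e_0"'] & B_{0,0}
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
B_{1,1}\ar[r,"d_1"]\ar[d,"e_1"'] & B_{1,0}\ar[d,"e_1"]\\
B_{0,1}\ar[r,"d_1"'] & B_{0,0}.
\end{tikzcd}
\]
\end{itemize}
For functions $\alpha$ on $X_1$, $\theta$ on $B_{0,0}$ and $\beta$ on $Y_1$, define functions on $B_{0,0}$ by
\begin{align*}
\alpha\star_l\theta&=(e_1)_!(u^*\alpha\cdot e_0^*\theta), & \delta^R&=s_!1,\\
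\theta\star_r\beta&=(d_0)_!(d_1^*\theta\cdot v^*\beta), & \delta^L&=t_!1.
\end{align*}
These are the cardinalities of the convolutions and linear functors of \cite[\S\S4.3--4.5]{Ca}. We omit Carlier's cardinality bars.

\begin{theorem}
Assume \textup{(a)--(c)}. Let $\mu^X$ and $\mu^Y$ be functions on $X_1$ and $Y_1$ such that $\mu^X*\zeta=\varepsilon$ and $\zeta*\mu^Y=\varepsilon$. Then the four maps $e_1,d_0,s,t$ into $B_{0,0}$ are finite, and
\[
\mu^X\star_l\delta^R=\delta^L\star_r\mu^Y.
\]
\end{theorem}

A Möbius bicomodule configuration in Carlier's sense satisfies (a)--(c) by definition, the squares in (c) being two of his stability squares. Its $X$ and $Y$ are Möbius, so \eqref{inv} holds for both. Thus the theorem contains \cite[Theorem 4.5.2]{Ca} in full.

\section{The proof}\label{sec:proof}

Let $C$ be a right pointed simplicial space and $v\colon C\to Y$ a culf map to a decomposition space. Define
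\[
r=vs\colon C_n\longrightarrow Y_{n+1}\qquad(n\ge-1).
\]
To see the idea, think of $C$ as a category with an initial object in each component, so that $sb$ is the arrow from the initial object to $b$. An arrow into $b$ is then the same as a factorisation of $sb$. Since $v$ is culf, that is the same as a factorisation of $rb$.

\begin{lemma}
Both of the following squares are pullbacks:
\[
\begin{tikzcd}
C_{-1}\ar[r,"s"]\ar[d,"r"'] & C_0\ar[d,"r"] & C_1\ar[l,"d_0"']\ar[d,"r"]\\
Y_0\ar[r,"s_0"'] & Y_1 & Y_2.\ar[l,"d_1"]
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Let $U\colon\Delta_\bot\to\Delta$ be the forgetful functor. The presheaf $YU$ has $(YU)_n=Y_{n+1}$, and the operators $d_i,s_i$ act on it as $d_{i+1},s_{i+1}$. The maps $s$ are induced by the natural transformation $jU\to\id$ that merges the new bottom element with the old one. So $r$ is a map of presheaves $C\to CjU\to YU$ on $\Delta_\bot$. Moreover $d_0r=vd_0s=v$ as simplicial maps.

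Call an operator \emph{good} if the naturality square of $r$ at it is a pullback. We must show that $d_0\colon C_1\to C_0$ and $s\colon C_{-1}\to C_0$ are good. A section of a good operator is good, by the pasting law for pullbacks. A retract of a good operator is good, because a retract of a pullback square is a pullback. (These two facts are dual to \cite[Lemmas 4.4.2.1 and 5.1.6.3]{HTT}.)

In the diagram
\[
\begin{tikzcd}
C_2\ar[r,"r"]\ar[d,"d_1"'] & Y_3\ar[r,"d_0"]\ar[d,"d_2"] & Y_2\ar[d,"d_1"]\\
C_1\ar[r,"r"'] & Y_2\ar[r,"d_0"'] & Y_1
\end{tikzcd}
\]
the right square is a pullback since $Y$ is a decomposition space, and the rectangle is a pullback since $v$ is culf. Hence $d_1\colon C_2\to C_1$ is good.

By \eqref{ids} and the simplicial identities, the next two diagrams commute and their rows compose to identities. This holds already in the ordinary category $\Delta_\bot^{\mathrm{op}}$, so there is no coherence to check.
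\[
\begin{tikzcd}
C_1\ar[r,"s"]\ar[d,"d_0"'] & C_2\ar[r,"d_0"]\ar[d,"d_1"] & C_1\ar[d,"d_0"]\\
C_0\ar[r,"s"'] & C_1\ar[r,"d_0"'] & C_0
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
C_{-1}\ar[r,"s"]\ar[d,"s"'] & C_0\ar[r,"d_0"]\ar[d,"s"] & C_{-1}\ar[d,"s"]\\
C_0\ar[r,"s_0"'] & C_1\ar[r,"d_1"'] & C_0
\end{tikzcd}
\]
By the first retract, $d_0\colon C_1\to C_0$ is good. Hence so is its section $s\colon C_0\to C_1$. By the second retract, so is $s\colon C_{-1}\to C_0$.
\end{proof}

\begin{proof}[Proof of the theorem]
Apply the lemma to $C=B_{0,\bullet}$. The maps $d_0\colon B_{0,1}\to B_{0,0}$ and $s\colon X_0\to B_{0,0}$ are pullbacks of finite maps, hence finite. From $v=d_0r$ and base change in the two squares of the lemma, we get
\begin{equation}\label{right}
(d_0)_!\,v^*\mu^Y
=r^*(d_1)_!\,d_0^*\mu^Y
=r^*(\zeta*\mu^Y)
=r^*\varepsilon
=s_!1=\delta^R .
\end{equation}
Apply the same argument to $u\colon B_{\bullet,0}\to X$ with the order of the vertices reversed. Reversal exchanges $e_0$ and $e_1$ on $B_{1,0}$, and exchanges the two factors of a convolution. So $e_1\colon B_{1,0}\to B_{0,0}$ and $t$ are finite, and
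\begin{equation}\label{left}
(e_1)_!\,u^*\mu^X=\delta^L .
\end{equation}

Now consider the function on $B_{1,1}$ given by
\[
w=d_0^*u^*\mu^X\cdot e_0^*v^*\mu^Y=d_1^*u^*\mu^X\cdot e_1^*v^*\mu^Y .
\]
The right-hand maps in the squares (c) are finite, hence so are the left-hand ones. Base change in these squares, with \eqref{right} and \eqref{left}, gives
\begin{align*}
(d_0)_!\,w&=u^*\mu^X\cdot e_0^*\bigl((d_0)_!\,v^*\mu^Y\bigr)=u^*\mu^X\cdot e_0^*\delta^R
&&\text{on }B_{1,0},\\
(e_1)_!\,w&=d_1^*\bigl((e_1)_!\,u^*\mu^X\bigr)\cdot v^*\mu^Y=d_1^*\delta^L\cdot v^*\mu^Y
&&\text{on }B_{0,1}.
\end{align*}
Since $e_1d_0=d_0e_1\colon B_{1,1}\to B_{0,0}$, we conclude that
\[
\mu^X\star_l\delta^R=(e_1)_!(d_0)_!\,w=(d_0)_!(e_1)_!\,w=\delta^L\star_r\mu^Y.\qedhere
\]
\end{proof}

\section{Comparison with the original proof}

Equations \eqref{right} and \eqref{left} are the conclusion of \cite[Theorem 4.5.1]{Ca}. There they are reached through Lemma 4.4.2, Proposition 4.4.3 and Theorems 4.4.4 and 4.4.5, which analyse the nondegenerate simplices of the comodules in every degree. Here they follow in one line from a lemma that involves nothing above degree three. The work with the pointing is done in full in that lemma. In \cite{Ca} the corresponding step is the family of equivalences $C_{-1a\dots a}\simeq\overrightarrow{C}_{n-1}$, stated without further argument in the proof of Proposition 4.4.3.

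Of the bicomodule theory in \cite[\S2]{Ca}, only the two base changes in (c) remain. Coassociativity of the coactions is never used. In all, Section~\ref{sec:proof} takes six pullback squares from the hypotheses: one each for $X$, $Y$, $u$ and $v$, and the two in (c).

In particular, the following hypotheses of Carlier's theorem have been dropped:
\begin{itemize}
\item the Segal conditions on the rows and columns, and all stability squares outside (c);
\item completeness, local finiteness and locally finite length of the two comodules, which the applications in \cite[\S4.6]{Ca} and \cite[\S3]{Ca2} verify separately;
\item the Möbius condition on $X$ and $Y$, beyond finite sums and one-sided inverses of $\zeta$.
\end{itemize}
The last weakening is strict. The nerve of the monoid $\{1,e\}$ with $e^2=e$ is not Möbius, as $e$ has infinite length. Yet its zeta function has the inverse $\mu(1)=1$, $\mu(e)=-\tfrac12$.

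\appendix
\section{Ordinary Möbius inversion}

This is the standard argument for \eqref{inv}, following \cite{GKT2}. A decomposition space $Y$ is \emph{Möbius} if it has finite sums, the components of $Y_1$ are finite, $s_0\colon Y_0\to Y_1$ is an inclusion of components, and each edge is the long edge of nondegenerate $n$-simplices for only finitely many $n$. Here a simplex is nondegenerate when all its principal edges are.

Then $\eta=\zeta-\varepsilon$ is the indicator function of the nondegenerate edges. Let $\eta_n$ be the function on $Y_n$ given by the product of $\eta$ over the $n$ principal edges. Let $\ell_n\colon Y_n\to Y_1$ be the long edge map, so that $\ell_0=s_0$. The Möbius function used in \cite{Ca,GKT2} is
\[
\mu=\sum_{n\ge0}(-1)^n\Phi_n,\qquad \Phi_n=(\ell_n)_!\,\eta_n .
\]
Let $\tau\colon Y_{n+1}\to Y_2$ be restriction to the vertices $0,1,n+1$. The squares
\[
\begin{tikzcd}
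Y_{n+1}\ar[r,"d_0"]\ar[d,"\tau"'] & Y_n\ar[d,"\ell_n"]\\
Y_2\ar[r,"d_0"'] & Y_1
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
Y_1\ar[r,"d_1"]\ar[d,"s_0"'] & Y_0\ar[d,"s_0"]\\
Y_2\ar[r,"d_2"'] & Y_1
\end{tikzcd}
\]
come from active--inert pushouts, so they are pullbacks. We have $\ell_{n+1}=d_1\tau$ and $\eta_{n+1}=\tau^*d_2^*\eta\cdot d_0^*\eta_n$. So the first square shows inductively that each $\ell_n$ is finite, and base change gives $\Phi_{n+1}=\eta*\Phi_n$. The second square gives $\varepsilon*\beta=(d_1s_0)_!(d_0s_0)^*\beta=\beta$ for every $\beta$. Hence
\[
\zeta*\Phi_n=\Phi_n+\Phi_{n+1}.
\]
The value of a convolution at an edge involves finitely many components of $Y_1$, and $\Phi_n$ vanishes on all of them for large $n$. The alternating sum therefore telescopes to $\zeta*\mu=\Phi_0=\varepsilon$. Reversing the order of the vertices leaves $\mu$ unchanged and gives $\mu*\zeta=\varepsilon$.

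\end{document}
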